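\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\mip}{\operatorname{MIP}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\G}{\mathfrak G}
\newcommand{\U}{\mathcal U}
\newcommand{\Hil}{\mathcal H}

\begin{document}

\title[Norms and almost commuting strategies]{Elementary algorithms for \cstar-norms and almost commuting strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that some locally universal \cstar-algebra has a computable presentation, Fox, Goldbring, and Hart proved that computably weakly stable presentations are computable and that the languages in $\mip^{co}_{\delta,\op}$ are recursively enumerable. We give short, self-contained proofs of both theorems. In the first, compactness of a product of intervals replaces the completeness theorem for continuous logic. In the second, the assumption turns out to be unnecessary: a search through rational matrices suffices.
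\end{abstract}

\maketitle

\section{Introduction}

The theorem $\mip^*=\operatorname{RE}$ \cite{MIP} refuted the Connes Embedding Problem by showing that a positive answer would yield an algorithm that cannot exist. Fox, Goldbring, and Hart \cite{FGH} proposed a similar attack on the \textbf{Kirchberg Embedding Problem} (KEP), the question of whether the Cuntz algebra $\mathcal O_2$ is locally universal. A \cstar-algebra is \textbf{locally universal} when its ultrapowers contain copies of all \cstar-algebras; only the separable ones will matter here. They extracted two algorithms from the following consequence of KEP:
\begin{equation}\tag{H}
\text{some locally universal \cstar-algebra has a computable presentation.}
\end{equation}
A recent preprint \cite{OAI} answers KEP negatively. Its obstruction concerns nuclear algebras and does not decide (H). Our purpose is to simplify the proofs of the two main theorems of \cite{FGH}.

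The first of these \cite[Theorem 13]{FGH} says that, under (H), computably weakly stable presentations are computable. The original proof approximates a norm from both sides. The lower bounds come from approximate solutions of the relations in the locally universal algebra, an idea that we keep. The upper bounds come from a theorem of Fox \cite[Theorem 3.3]{Fox}, which rests on the axiomatization of \cstar-algebras in continuous logic and on the Pavelka-style completeness theorem for that logic. (For group algebras, Fritz, Netzer, and Thom \cite{FNT} had obtained such bounds by semidefinite programming.) We need none of this machinery. We regard the norms of all rational polynomials as real unknowns, as in the coding of \cstar-algebras by seminorms in \cite{FTT}, and use the familiar fact that an inconsistent system of closed conditions on a compact space has an inconsistent finite part. One search then returns the norm.

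The second \cite[Theorem 18]{FGH} says that, under (H), the almost commuting class $\mip^{co}_{\delta,\op}$ contains only recursively enumerable languages. We prove this outright. An explicit cutoff makes any strategy finite-dimensional while increasing its commutators arbitrarily little. This dispenses with (H), with ultrapowers, and with the lifting of measurements from an ultrapower. It also shows that this theorem cannot be used to refute (H).

The cutoff has a history. It is a quasicentral approximate unit in the sense of Arveson \cite{Arv}, and the way we build it, by averaging along a filtration by word length, is that of Coudron and Vidick \cite{CV}. Ozawa \cite{Oz} used such units to produce almost commuting operators, and Loring and Shulman \cite{LS} proved closely related lifting theorems for softened homogeneous relations. The strategies constructed in \cite{Oz,CV} start from exact commutation, or from a finite level of its semidefinite relaxation. We start from an almost commuting strategy and keep the \emph{same} $\delta$, which is what the class of \cite{FGH} requires.

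Finally, we fix some conventions. All \cstar-algebras are nonzero and unital, and $*$-homomorphisms are unital. A \textbf{rational polynomial} is a noncommutative $*$-polynomial over $\mathbb Q(i)$, possibly with a constant term; the constant $1$ plays the role of the distinguished generator for the unit in \cite{FGH}. The ultrapower $B^\U$ consists of the bounded sequences from $B$, normed by $\|(b_t)_\U\|=\lim_\U\|b_t\|$, modulo those of norm zero. We abbreviate computably (that is, recursively) enumerable to \textbf{c.e.}

\section{Computing norms from weak stability}

A \textbf{presentation} $B^\dagger$ of a \cstar-algebra $B$ is a choice of generating sequence. The values of rational polynomials at the generators are the \textbf{rational points}, and they are dense in $B$. The presentation is \textbf{computable} if one algorithm approximates the norm of any given rational point to any given accuracy.\footnote{Forbidding constant terms gives the same notion. Fix a constant-free rational point $u$ with $\|1-u\|<\frac12$. Then $1-(1-u)^j$ is constant-free and lies within $2^{-j}$ of $1$.} In that case, the true strict inequalities between such norms and rational numbers form a c.e.\ set.

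\begin{defn}[\cite{FGH}]\label{cws}
Let $A=C^*\langle \bar x\mid p_i(\bar x)=0,\ \|x_k\|\le C_k\rangle$ be the universal \cstar-algebra on finitely many generators and relations, with the $p_i$ and $C_k$ rational. Its presentation $A^\dagger$ by $\bar x$ is \textbf{computably weakly stable} if from $n\in\mathbb N$ one can compute $m\in\mathbb N$ with the following property. Whenever a tuple $\bar z$ in a \cstar-algebra $B$ has $\|p_i(\bar z)\|\le 2^{-m}$ and $\|z_k\|\le C_k+2^{-m}$ for all $i$ and $k$, some $*$-homomorphism $\varphi:A\to B$ has $\|\varphi(x_k)-z_k\|<2^{-n}$ for all $k$.
\end{defn}

A \textbf{norm condition} on a finite tuple $\bar z$ is an inequality
\[
c_1\|f_1(\bar z)\|+\dots+c_s\|f_s(\bar z)\|\le c
\]
with $c,c_j\in\mathbb Q$ and rational polynomials $f_j$.

\begin{lem}\label{compact}
There is an algorithm which, given $M\in\mathbb N$ and an enumeration of a c.e.\ set $\Sigma$ of norm conditions on $\bar z$, halts exactly when no \cstar-algebra contains a solution of $\Sigma$ with all $\|z_k\|\le M$.
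\end{lem}

\begin{proof}
Let $\mathcal P$ be the countable $*$-algebra of rational polynomials in $\bar z$. For $f=\sum_w\lambda_ww\in\mathcal P$, written as a sum of monomials, introduce a real unknown
\[
\nu(f)\in[0,b_f],\qquad b_f:=\sum_w(|\operatorname{Re}\lambda_w|+|\operatorname{Im}\lambda_w|)M^{\deg w}.
\]
Impose $\Sigma$, with $\nu(f)$ in place of $\|f(\bar z)\|$, together with
\begin{gather*}
\nu(f+g)\le\nu(f)+\nu(g),\qquad \nu(fg)\le\nu(f)\nu(g),\qquad \nu(1)=1,\\
\nu(\lambda f)^2=|\lambda|^2\nu(f)^2,\qquad \nu(f^*)=\nu(f),\qquad \nu(f^*f)=\nu(f)^2
\end{gather*}
for all $f,g\in\mathcal P$ and $\lambda\in\mathbb Q(i)$. A solution $\bar z$ of $\Sigma$ bounded by $M$ gives a solution $\nu(f)=\|f(\bar z)\|$ of this system. Conversely, if $\nu$ solves the system, then the completion of $\mathcal P/\{f:\nu(f)=0\}$ is a \cstar-algebra in which the variables are bounded by $M$ and satisfy $\Sigma$.

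Enumerate the system as $F_1\ge0,F_2\ge0,\dots$, where each $F_j$ is an ordinary polynomial over $\mathbb Q$ in finitely many unknowns. Since $\prod_f[0,b_f]$ is compact, there is no solution exactly when
\[
\max_\nu\,\min(F_1(\nu),\dots,F_N(\nu))<0\quad\text{for some }N.
\]
For each $N$, this is a maximum over a finite-dimensional rational box, which we can approximate to any accuracy on a fine grid. Search for an $N$ and an accuracy that show it to be negative.
\end{proof}

We can now prove the first theorem.

\begin{thm}\label{main1}
Suppose that a locally universal \cstar-algebra $B$ has a computable presentation $B^\dagger$. Then each computably weakly stable presentation $A^\dagger$ is computable.
\end{thm}

\begin{proof}
Use the notation of Definition \ref{cws}, and fix an integer $M\ge1+\max_kC_k$. We are given a rational polynomial $q$ and a rational $\epsilon>0$. On tuples bounded by $M$, the polynomial $q$ has Lipschitz constant at most $b_q\deg q$, with $b_q$ as above. Choose $n$ with $2^{-n}b_q\deg q\le\epsilon$, and compute the corresponding $m$. Search for $c\in\mathbb Q$ and a tuple $\bar r$ of rational points of $B^\dagger$ such that, for all $i$ and $k$,
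\begin{gather}
\|q(\bar x)\|<c,\label{upper}\\
\|p_i(\bar r)\|<2^{-m},\qquad\|r_k\|<C_k+2^{-m},\qquad\|q(\bar r)\|>c-\epsilon.\label{lower}
\end{gather}
Output the first $c$ found.

\emph{The search is effective.} By the universal property of $A$, \eqref{upper} holds exactly when the relations of $A$ together with $\|q(\bar z)\|\ge c$ have no solution. This is c.e.\ by Lemma \ref{compact}, and \eqref{lower} is c.e.\ because $B^\dagger$ is computable.

\emph{The search ends.} Take a rational $c$ with $\|q(\bar x)\|<c<\|q(\bar x)\|+\epsilon$. Then $\bar x$ itself satisfies the inequalities \eqref{lower}. They are strict and finite in number, so after embedding $A$ in $B^\U$, they hold at some coordinate of a representing sequence for $\bar x$. By density, they hold at a tuple of rational points.

\emph{The output is correct.} Weak stability, applied to $\bar r$, gives $\varphi:A\to B$ with $\|\varphi(q(\bar x))-q(\bar r)\|\le\epsilon$. Since $\varphi$ is contractive,
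\[
c-2\epsilon<\|q(\bar r)\|-\epsilon\le\|q(\bar x)\|<c.\qedhere
\]
\end{proof}

\section{An unconditional quantum complexity result}

We recall the setting of \cite{FGH}, writing $[n]:=\{1,\dots,n\}$. A \textbf{nonlocal game} $\G$ consists of a probability distribution $\pi$ on $[n]^2$ and a predicate $D:[n]^2\times[k]^2\to\{0,1\}$. Games produced by algorithms have rational $\pi$. A \textbf{POVM} of length $k$ is a list of $k$ positive operators with sum $I$. A \textbf{pair} $(A,B)$ for $\G$ consists of POVMs $(A^x_a)_{a\in[k]}$ and $(B^y_b)_{b\in[k]}$, for $x,y\in[n]$, all on one Hilbert space. It determines the positive operator
\[
\G(A,B):=\sum_{x,y}\pi(x,y)\sum_{a,b}D(x,y,a,b)\,A^x_a\bullet B^y_b,
\]
where $X\bullet Y:=\frac12(X^{1/2}YX^{1/2}+Y^{1/2}XY^{1/2})$. For $\delta>0$, the pair is \textbf{$\delta$-op-almost commuting} if
\begin{equation}\label{ac}
\sum_{a,b}\|[A^x_a,B^y_b]\|<\delta\qquad\text{for all }x,y\in[n].
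\end{equation}
The \textbf{value} $\val^{co}_{\delta,\op}(\G)$ is the supremum of $\phi(\G(A,B))$ over all such pairs and all states $\phi$. By positivity, it is also the supremum of $\|\G(A,B)\|$ over these pairs.

\begin{defn}[\cite{FGH}]
Let $\delta:\mathbb N\to[0,1]$ be computable. A set $L$ of binary strings lies in $\mip^{co}_{\delta,\op}$ if one can efficiently assign to each string $z$ a game $\G_z$ whose value $\val^{co}_{\delta(|z|),\op}(\G_z)$ is $1$ for $z\in L$ and at most $\frac12$ for $z\notin L$.
\end{defn}

This presupposes that $\delta(|z|)>0$, since otherwise no pair satisfies \eqref{ac}. The next lemma shows that matrices account for the whole value. Since a matrix pair can be tensored with the identity, it also shows that nothing changes if the Hilbert space is fixed to be $\ell^2$.

\begin{lem}\label{matrices}
If $\val^{co}_{\delta,\op}(\G)>s$, then there is a $\delta$-op-almost commuting pair $(A,B)$ of matrices over $\mathbb Q(i)$ with $\|\G(A,B)\|>s$.
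\end{lem}

\begin{proof}
Take a pair satisfying \eqref{ac} and a unit vector $\xi$ with $\langle\G(A,B)\xi,\xi\rangle>s$. Below, $X$ and $Y$ range over the $2nk$ operators of the pair. For a positive contraction $h$, put
\[
X_h:=h^{1/2}Xh^{1/2}+\tfrac1k(I-h)=\tfrac1kI+h^{1/2}X^\circ h^{1/2},\qquad X^\circ:=X-\tfrac1kI.
\]
This operation sends POVMs to POVMs. We have $\|X^\circ\|\le1$ and
\[
[X_h,Y_h]=h^{1/2}\bigl(h[X,Y]+[X,h]Y^\circ-[Y,h]X^\circ\bigr)h^{1/2},
\]
so that
\begin{equation}\label{key}
\|[X_h,Y_h]\|\le\|[X,Y]\|+\|[X,h]\|+\|[Y,h]\|.
\end{equation}

Let $\Hil_j$ be the finite-dimensional span of the vectors $w\xi$, where $w$ is a word of length at most $j$ in the operators of the pair, and let $P_j$ be the projection onto $\Hil_j$. By restricting to a reducing subspace, we may assume that $\bigcup_j\Hil_j$ is dense. Take
\[
h:=\tfrac1N(P_1+\dots+P_N).
\]
Since $X\Hil_j\subseteq\Hil_{j+1}$, we have $[X,P_j]=T_j-T_j^*$, where
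\[
T_j:=(I-P_j)XP_j=(P_{j+1}-P_j)X(P_j-P_{j-1}).
\]
The $T_j$ are contractions with pairwise orthogonal initial spaces and pairwise orthogonal ranges. Hence $\|\sum_{j\le N}T_j\|\le1$ and $\|[X,h]\|\le2/N$. By \eqref{key}, the pair $(A_h,B_h)$ satisfies \eqref{ac} for large $N$.

As $N\to\infty$, we have $h\to I$ strongly. Products and square roots are strongly continuous on bounded sets, so $X_h\to X$ strongly and $\langle\G(A_h,B_h)\xi,\xi\rangle>s$ for large $N$. The space $\Hil_N$ contains $\xi$ and reduces every $X_h$. Restricting to it gives a pair of complex matrices satisfying \eqref{ac} and $\|\G(A,B)\|>s$.

These strict inequalities survive small perturbations. So we may first make every matrix positive definite, by replacing $X$ with $tX+\frac{1-t}kI$ for $t<1$ close to $1$. We then approximate the first $k-1$ members of each POVM by Hermitian matrices over $\mathbb Q(i)$, and choose the last so that the sum is $I$.
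\end{proof}

The second theorem follows at once, without (H).

\begin{thm}\label{main2}
For each computable $\delta$, all languages in $\mip^{co}_{\delta,\op}$ are recursively enumerable.
\end{thm}

\begin{proof}
Given $z$, list all pairs $(A,B)$ for $\G_z$ made of matrices over $\mathbb Q(i)$, of every size. This is possible because positivity of such a matrix is decided by its principal minors. Norms and positive square roots of these matrices can be approximated effectively. Accept $z$ upon verifying, for some pair, both \eqref{ac} with $\delta=\delta(|z|)$ and $\|\G_z(A,B)\|>\frac12$. By Lemma \ref{matrices}, this happens exactly when the value of $\G_z$ exceeds $\frac12$, that is, exactly when $z$ is in the language.
\end{proof}

It is remarked in \cite{FGH} that the complements of these languages are also c.e. Lemma \ref{compact} supplies a proof, so their conditional decidability statement becomes unconditional as well.

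\begin{cor}
Every language $L$ in $\mip^{co}_{\delta,\op}$ is decidable.
\end{cor}

\begin{proof}
Given $z$, use one variable $S$, bounded by $1$, for the square root of each operator in a pair $(A,B)$ for $\G_z$. The entries of the pair and $\G_z(A,B)$ are then rational polynomials. Consider the following c.e.\ set of norm conditions:
\begin{itemize}
\item $S=S^*$ and $\|I-S\|\le1$ for each variable, so that $S\ge0$;
\item $\sum_aA^x_a=I=\sum_bB^y_b$ for all $x,y$;
\item $\sum_{a,b}\|[A^x_a,B^y_b]\|\le\delta'$ for all $x,y$ and all rational $\delta'>\delta(|z|)$;
\item $\|\G_z(A,B)\|\ge\frac34$.
\end{itemize}
If $z\in L$, these conditions have a solution. Conversely, represent a solution faithfully on a Hilbert space and replace each operator $X$ of the pair by $tX+\frac{1-t}kI$, with $t<1$ close to $1$. This multiplies commutators by $t^2$, so \eqref{ac} holds, and it keeps $\|\G_z(A,B)\|>\frac12$. Hence $z\in L$. Thus the complement of $L$ is c.e.\ by Lemma \ref{compact}, while $L$ is c.e.\ by Theorem \ref{main2}.
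\end{proof}

We close by noting where the two theorems differ. The cutoff in Lemma \ref{matrices} moves each POVM towards the uniform one, and scalars commute with everything. General relations offer no such path to a known solution, and we do not know whether (H) can also be removed from Theorem \ref{main1}.

\end{document}
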